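# Brenier's rearrangement scheme: the sharp mesh condition, a crystalline limit, error bounds, and general constitutive laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brenier proved that alternately kicking and sorting particles approximates the one-dimensional Navier–Stokes system with pressure and viscosity proportional to the density. He assumed smooth data without vacuum and $r=O(h)$, where $h$ is the time step and $r$ is the period of the kicks. We find every limit of his scheme, for arbitrary initial mass distributions. It converges to Navier–Stokes for all data if and only if $r=o(\sqrt h)$. At the critical scale it converges to a different system, in whose constitutive laws the density is rounded down to a lattice. We prove the optimal error bound $O(\sqrt h+r/\sqrt h)$ for rough data, and the bound $O(h+r/\sqrt h)$ for smooth solutions. Finally, with parameters prescribed independently of the solution, a dilated version of the scheme approximates smooth solutions for arbitrary smooth pressure and positive viscosity laws.

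## 1. Introduction

### 1.1 The scheme and previous results

Let $\mathbb T=\mathbb R/\mathbb Z$, $H=L^2(\mathbb T)$ and $I(a)=a$. Let $K$ be the set of nondecreasing functions in $I+H$. We write $\|\cdot\|_q$ for the $L^q(0,1)$ norm and $\|\cdot\|=\|\cdot\|_2$. Integrals without limits are over one period. Throughout, $T>0$ and a Lipschitz function $F:\mathbb R\to\mathbb R$ are fixed.

In material coordinates, with density $\rho=1/X_a$, the periodic barotropic Navier–Stokes system is
$$X_{tt}=\partial_a\big(-p(\rho)+\rho\mu(\rho)X_{at}\big)+F(X-I).$$
A linear $F$ gives the Navier–Stokes–Poisson system. Put $\phi'(\tau)=\mu(1/\tau)/\tau$. In terms of the usual effective velocity $V$, the system becomes
$$X_t=V+\partial_a\phi(X_a),\qquad V_t=-\partial_a p(1/X_a)+F(X-I).\tag{1}$$

Let $N$ be 1-periodic, equal to $-1$ on $(0,\frac12)$ and to $+1$ on $(\frac12,1)$. Let $h,\sigma>0$, $1/r\in\mathbb N$ and $\lambda\in\mathbb R$, and let $\sharp$ denote increasing rearrangement (§2.1). Brenier's scheme [3] is
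$$
\begin{aligned}
X^{n+1}&=S(X^n+hV^n),\qquad SY:=[\,Y+\sigma N(\cdot/r)\,]^\sharp,\\
V^{n+1}&=V^n+\lambda(X^{n+1}-X^n-hV^n)+hF(X^n-I).
\end{aligned}\tag{2}
$$
In his variable $Z=V-\lambda(X-I)$, the second line reads
$$Z^{n+1}=Z^n+h\big(F(X^n-I)-\lambda V^n\big).\tag{3}$$
Set $t_n=nh$ and $(X_h,V_h)(t)=(X^n,V^n)$ for $t_n\le t<t_{n+1}$.

**Brenier's theorem** [3, Theorems 1.1 and 4.1]. *Let $\epsilon,\lambda>0$, $\sigma=\sqrt{2\epsilon h}$ and $r=O(h)$. Suppose that the data and $F$ are smooth, $F(0)=0$ and $\inf X_0'>0$. Then the scheme converges to the solution of (1) with $\mu=\epsilon\rho$ and $p=\lambda\epsilon\rho$.*

This is the only convergence theorem for (2) that I know of, and it gives no rate. Brenier remarks that constant viscosity with $p\propto\rho$ would be physically more consistent, but that his method does not apply to it.

There are related results for other schemes. When $\lambda=0$ and $F=0$, the limit problem is a viscous scalar conservation law. For that problem on the line, $M$ particles with Brownian noise have strong error $O(M^{-1/2}+h)$ and bias $O(M^{-1}+h)$; see Bencheikh and Jourdain [2], who extend work of Bossy. Sorting before deterministic kicks also occurs in quasi-Monte Carlo methods for the heat equation [9].

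### 1.2 Generalized solutions

A *law* is a convex lower semicontinuous function $\theta:\mathbb R\to(-\infty,+\infty]$ that is finite on $(0,\infty)$. With $G_\eta$ the Gaussian of variance $\eta$, define
$$E_\theta(X)=\sup_{\eta>0}\int\theta\big((G_\eta*X)'\big)\,da,\qquad X\in I+H .$$
This is the usual lower semicontinuous extension of $\int\theta(X')$. The *$(\theta,\lambda)$-flow* is the solution of
$$\dot X+\partial E_\theta(X)\ni V,\qquad \dot Z=F(X-I)-\lambda V,\qquad V=Z+\lambda(X-I).\tag{4}$$
It exists and is unique for all data in $\overline{D(E_\theta)}\times H$, a set containing $K\times H$ (§2.2). As in [3, §2], it is the generalized solution of (1) with
$$\mu(1/\tau)=\tau\theta''(\tau),\qquad p(1/\tau)=-\lambda\theta'(\tau).$$
Data in $K$ describe all probability measures on $\mathbb T$, so vacuum and point masses are allowed.

For $0<\kappa<\infty$ put
$$P_\kappa(\rho)=\kappa\lfloor\rho/\kappa\rfloor,\qquad\text{and set}\qquad P_0(\rho)=\rho,\quad P_\infty=0 .$$
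Define $\theta_\kappa(\tau)=\int_\tau^1P_\kappa(1/s)\,ds$ for $\tau\ge0$, and $\theta_\kappa(\tau)=+\infty$ for $\tau<0$. There are three cases.

- $\theta_0=-\log$, and $\epsilon\theta_0$ gives Brenier's Navier–Stokes model.
- $\theta_\infty$ is the convex indicator of $[0,\infty)$. It gives his inviscid system [3, Theorem 2.1]. We set $0\cdot\theta_\kappa=\theta_\infty$.
- For $0<\kappa<\infty$ the law is piecewise linear, or *crystalline*:
$$\theta_\kappa(\tau)=\sum_{j\ge1}(1/j-\kappa\tau)_+-\text{const}.\tag{5}$$

### 1.3 New results

**Theorem 1 (all limits of the scheme).** *Let $h,r\to0$ with*
$$\frac{\sigma^2}{2h}\to\epsilon\in[0,\infty),\qquad \frac r\sigma\to\kappa\in[0,\infty].$$
*For all data $(X_0,V_0)\in K\times H$, the scheme (2) converges in $L^2\times L^2$, uniformly on $[0,T]$, to the $(\epsilon\theta_\kappa,\lambda)$-flow.*

*If $\epsilon>0$ and $\kappa>0$, this flow differs from the Navier–Stokes flow for some smooth data with $X_0'>0$. Hence, for $\sigma=\sqrt{2\epsilon h}$ with $\epsilon>0$ fixed, the scheme converges to Navier–Stokes for all data if and only if $r=o(\sqrt h)$.*

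At the critical scale the pressure is therefore $\lambda\epsilon\kappa\lfloor\rho/\kappa\rfloor$, with the jumps filled in. Beyond that scale, pressure and viscosity disappear. Crystalline laws were used deliberately to approximate the heat equation in [8], and a comparable three-regime picture is known for lattice interface motion [4]. Here the crystalline law comes from an exact algebraic property of sorting (Lemma 6).

For the next theorem fix $\epsilon>0$, take $\sigma=\sqrt{2\epsilon h}$ with $h$ small, and let $(X,V)$ be the $(\epsilon\theta_0,\lambda)$-flow. Put
$$\mathcal E_q=\sup_{t\le T}\big(\|X_h(t)-X(t)\|_q+\|V_h(t)-V(t)\|_q\big).$$
This bounds the $q$-Wasserstein error of the density.

**Theorem 2 (error bounds).**

**(a)** *If $X_0\in K$ and $V_0\in L^\infty$, then*
$$\mathcal E_1\le C\big(\sqrt h+r/\sqrt h\big).$$
*The constant depends on the data only through $\|X_0-I\|_\infty+\|V_0\|_\infty$. The bound also holds for every bounded 1-periodic $N$ with $\int N=\int N^3=0$ and $\int N^2=1$.*

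**(b)** *If $(X,V)$ is smooth with $X_a>0$, as in Brenier's theorem, then*
$$\mathcal E_2\le C\big(h+r/\sqrt h\big).$$

**(c)** *Both terms in (a) are optimal. Let $F=0$. For a point mass with $V_0=0$ we have $\mathcal E_1\ge c\sqrt h$. If $\kappa=r/\sigma\le1$ and $\operatorname{dist}(1/\kappa,\mathbb Z)\ge\frac14$, then the uniformly smooth data*
$$X_0(a)=a+\frac{\kappa}{16\pi}\sin2\pi a,\qquad V_0=0$$
*give $\mathcal E_1\ge c\,r/\sqrt h$. Here $c>0$ is independent of $h$ and $r$.*

The upper bounds carry over to the fully discrete scheme with $M=2/r$ particles, up to the error in the data (§2.1). For smooth solutions, the choice $h=M^{-2/3}$ gives the deterministic error $O(M^{-2/3})$.

To reach other constitutive laws we let the parameters vary. A *schedule* consists of $r$, a dilation $R\ge1$, and a sequence $(h_n,\sigma_n,\lambda_n)$. We run (2) with these parameters, with $t_{n+1}=t_n+h_n$, and with $\sharp$ replaced by
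$$Y\mapsto R\,[I+(Y-I)/R]^\sharp-(R-1)I .$$
This operation adds $(R-1)I$, sorts, and subtracts $(R-1)I$. The kicks remain independent of the state, and the density is never evaluated.

**Theorem 3 (general constitutive laws).**

**(a)** *For every law $\theta$ and every $\lambda$, there is one sequence of schedules, with $\lambda_n=\lambda$, whose outputs converge to the $(\theta,\lambda)$-flow for all data in $\overline{D(E_\theta)}\times H$. The convergence is in $L^2\times L^2$, uniformly on $[0,T]$.*

**(b)** *For $p=\lambda\epsilon\rho^\gamma$ and $\mu=\gamma\epsilon\rho^\gamma$, with $\epsilon>0$ and $\gamma>1$, one can take $R=1$ in (a).*

**(c)** *Let $p$ and $\mu>0$ be any smooth functions on $(0,\infty)$. There is one sequence of schedules such that, for every smooth solution of (1) on $[0,T]$ with $X_a>0$, the outputs started from its data converge to $(X,V)$ in $L^2\times H^{-1}$, uniformly on $[0,T]$.*

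Part (c) includes constant viscosity with $p\propto\rho$. Theorem 3 is qualitative: the schedules come from a diagonal argument, and I claim no rate for them.

## 2. Preliminaries

### 2.1 Rearrangement

For $Y\in I+H$ define the counting function
$$u_Y(x)=\int_{\mathbb R}\big(\mathbf 1_{Y(a)\le x}-\mathbf 1_{a\le0}\big)da=\int_0^1\big(1+\lfloor x-Y(a)\rfloor\big)da .$$
It is nondecreasing, and $u_Y(x+1)=u_Y(x)+1$. We define $Y^\sharp\in K$ as its generalized inverse. If $Y\in K$, then $u_Y$ is the generalized inverse of $Y$. Hence $u_{Y^\sharp}=u_Y$ for all $Y$.

Let $\Psi$ be Lipschitz with periodic derivative. Since $\int_0^1\Psi'(x)(\lfloor x-w\rfloor-\lfloor x-y\rfloor)dx=\Psi(y)-\Psi(w)$, we have
$$\int\big[\Psi(Y)-\Psi(W)\big]da=\int\Psi'\,(u_W-u_Y)\,dx .\tag{6}$$
In particular $\int\Psi(Y^\sharp)=\int\Psi(Y)$. So $\sharp$ is the rearrangement of [3], with the shift in $a$ fixed by preserving the mean.

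If $Y,W\in K$ and $g$ is locally bounded with $g(x+1,a+1)=g(x,a)$, then
$$\int_0^1\!\int_{W(a)}^{Y(a)}g\,dx\,da=\int_0^1\!\int_{u_Y(x)}^{u_W(x)}g\,da\,dx .\tag{7}$$
Indeed, both sides integrate $g$, with sign, over the region between the graphs in $\mathbb R^2/\mathbb Z(1,1)$. For the same reason, $\|Y-W\|_1=\|u_Y-u_W\|_1$.

The map $\sharp$ preserves order and means. It commutes with adding constants and with translations in $a$. Following Crandall and Tartar [7], we obtain
$$\int(Y^\sharp-W^\sharp-c)_+\le\int\big[\max(Y,W+c)^\sharp-(W+c)^\sharp\big]=\int(Y-W-c)_+ .$$
Taking $c=0$, or integrating over $c>0$, shows that $\sharp$ and $S$ are nonexpansive in $L^1$ and $L^2$. By (3), two runs of the scheme satisfy, for $q=1,2$,
$$\|X^n-\bar X^n\|_q+\|Z^n-\bar Z^n\|_q\le e^{Ct_n}\big(\|X^0-\bar X^0\|_q+\|Z^0-\bar Z^0\|_q\big),\tag{8}$$
where $C$ depends only on $\lambda$ and $\operatorname{Lip}F$.

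A *step function* is a function that is constant on each cell $(kr/2,(k+1)r/2)$. Let $\Pi$ denote averaging over cells. The counting function of a step function takes values in $\frac r2\mathbb Z$, so $S$ preserves step functions. The fully discrete scheme replaces $X_0,V_0,I$ in (2) by their cell averages. As in (8), this changes the output by at most $C(r+\|X_0-\Pi X_0\|_q+\|V_0-\Pi V_0\|_q)$.

Finally, $X-I$ has oscillation at most 1 when $X\in K$. By Helly's theorem, subsets of $K$ that are bounded in $L^2$ are relatively compact.

### 2.2 Energies and flows

We write $\theta_j\to\theta$ if the laws converge pointwise on a dense subset of $\mathbb R$. By convexity [10, Theorem 7.17], the convergence is then locally uniform in the interior of $\operatorname{dom}\theta$, and $\liminf\theta_j(\tau_j)\ge\theta(\tau)$ whenever $\tau_j\to\tau$. Let $\mathcal D_\theta$ be the set of smooth $W\in I+H$ such that $W'$ takes values in the interior of $\operatorname{dom}\theta$.

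**Lemma 4.**

1. *We have $E_\theta\ge\theta(1)=E_\theta(I)$. For smooth $X$, $E_\theta(X)=\int\theta(X')$.*
2. *As $\eta\downarrow0$, $E_\theta(G_\eta*X)\uparrow E_\theta(X)$. If $E_\theta(X)<\infty$, then $G_\eta*X\in\mathcal D_\theta$.*
3. *Let $\theta_j\to\theta$. Then $E_{\theta_j}\to E_\theta$ on $\mathcal D_\theta$, and $X_j\rightharpoonup X$ implies $E_\theta(X)\le\liminf E_{\theta_j}(X_j)$.*
4. *If $X\in I+H$ and $w\in H$ are smooth and $-w\in\partial\theta(X')$ pointwise, then $w'\in\partial E_\theta(X)$.*

*Proof.* Part 1 follows from Jensen's inequality and Fatou's lemma. Jensen's inequality and the semigroup property of $G_\eta$ give the monotonicity in part 2. If $E_\theta(X)<\infty$, every $(G_\eta*X)'$ has mean 1 and takes values in $\overline{\operatorname{dom}\theta}$. The semigroup property and the strict positivity of $G_\eta$ put these values in the interior.

The first claim of part 3 follows from locally uniform convergence. For the second, $(G_\eta*X_j)'\to(G_\eta*X)'$ uniformly, so Fatou's lemma gives $\liminf E_{\theta_j}(X_j)\ge E_\theta(G_\eta*X)$. Now let $\eta\to0$.

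For part 4, integrate $\theta(W')-\theta(X')\ge-w(W'-X')$ for smooth $W$, integrate by parts, and use part 2. ∎

Thus $E=E_\theta$ is proper, convex and lower semicontinuous. We use the following standard facts [5, Propositions 2.6, 2.7, 2.11, 3.6, Lemma 3.1 and Theorem 3.6].

**(M1)** For $X_0\in\overline{D(E)}$ and $V\in C([0,T];H)$, the inclusion $\dot X+\partial E(X)\ni V$ has a unique solution that is continuous on $[0,T]$ and locally absolutely continuous on $(0,T]$. Two solutions satisfy
$$\|X(t)-\bar X(t)\|\le\|X_0-\bar X_0\|+\int_0^t\|V-\bar V\|.$$

**(M2)** A continuous curve $X$ is that solution if and only if, for all $s\le t$ and all $W$, $g\in\partial E(W)$,
$$\tfrac12\|X(t)-W\|^2-\tfrac12\|X(s)-W\|^2\le\int_s^t\langle V-g,X-W\rangle .\tag{9}$$
It is equivalent to require, for all $W\in D(E)$,
$$\tfrac12\|X(t)-W\|^2-\tfrac12\|X(s)-W\|^2\le\int_s^t\big[E(W)-E(X)+\langle V,X-W\rangle\big],\tag{10}$$
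because solutions satisfy (10), and (10) implies (9).

**(M3)** The set $D(\partial E)$ is dense in $\overline{D(E)}$. Let $J_s=(\mathrm{Id}+s\,\partial E)^{-1}$. For $W\in D(\partial E)$, $(W-J_sW)/s$ converges as $s\to0$ to the element $\partial^0E(W)$ of least norm. If $Y\in\overline{D(E)}$ and $\langle g-\partial^0E(W),Y-W\rangle\ge0$ for all $W\in D(\partial E)$, then $g\in\partial E(Y)$.

Picard iteration based on (M1) gives existence and uniqueness for (4), together with the analogue of (8) for $q=2$. By Lemma 4(4), smooth solutions of the corresponding system (1) are flows.

**Lemma 5.** *If $\theta_j\to\theta$ and $(X_0,V_0)\in\mathcal D_\theta\times H$, then the $(\theta_j,\lambda)$-flows $(X_j,V_j)$ converge uniformly on $[0,T]$ to the $(\theta,\lambda)$-flow $(X,V)$.*

*Proof.* The flows are defined for large $j$. By Lemma 4(2,3), $E_{\theta_j}\to E_\theta$ in the sense of Mosco. This implies convergence of the resolvents [1, Theorem 3.66], and hence uniform convergence of the solutions with fixed forcing [5, Theorem 3.16]. So the solutions of $\dot Y_j+\partial E_{\theta_j}(Y_j)\ni V$, $Y_j(0)=X_0$, converge uniformly to $X$. Since $\|X_j(t)-Y_j(t)\|\le\int_0^t\|V_j-V\|$, the equation for $Z$ and Gronwall's lemma finish the proof. ∎

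## 3. The staircase identity

In this section $\kappa=r/\sigma$, and
$$\omega(a)=\operatorname{dist}(a,r\mathbb Z)=-\int_0^aN(s/r)\,ds .$$

**Lemma 6.** *Let $Y\in K$, $u=u_Y$ and $u^+=u_{SY}$. Then*
$$u^+(x)=\tfrac12\big(u+\omega(u)\big)(x+\sigma)+\tfrac12\big(u-\omega(u)\big)(x-\sigma).\tag{11}$$
*Suppose also that $Y$ is a step function, and put $\rho(x)=(u(x+\sigma)-u(x))/\sigma$. Then there is a periodic function $w$ with*
$$u^+(x)-u(x)=\frac{\sigma}{2}\big(w(x)-w(x-\sigma)\big),\qquad w\in\kappa\mathbb Z\cap[\rho-\kappa,\rho].\tag{12}$$
*In particular, $-w\in\partial\theta_\kappa(1/\rho)$ where $\rho>0$, and $w\le0$ where $\rho=0$.*

*Proof.* Up to null sets, a label $a$ with $N(a/r)=\pm1$ lands at or to the left of $x$ exactly when $a<u(x\mp\sigma)$. Hence
$$u^+(x)=\int_0^{u(x+\sigma)}\frac{1-N(a/r)}2\,da+\int_0^{u(x-\sigma)}\frac{1+N(a/r)}2\,da,$$
which is (11). Define
$$\sigma w(x)=\big(u+\omega(u)\big)(x+\sigma)-\big(u-\omega(u)\big)(x)-r .$$
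The identity in (12) follows from (11). Since $0\le\omega\le r/2$, we have $\rho-\kappa\le w\le\rho$. For a step function, $u\in\frac r2\mathbb Z$, so $u\pm\omega(u)\in r\mathbb Z$ and $w\in\kappa\mathbb Z$. Finally, $-\partial\theta_\kappa(1/\rho)=[P_\kappa(\rho-),P_\kappa(\rho)]$, and this interval contains $\kappa\mathbb Z\cap[\rho-\kappa,\rho]$. ∎

So one kick followed by sorting is exactly a finite-difference step for a diffusion with a staircase flux. We now turn this into a subgradient inequality. Put
$$A_hY=\frac{Y-SY}h,\qquad E_h=\frac{\sigma^2}{2h}\,E_{\theta_{r/\sigma}} .$$

**Lemma 7.** *Let $Y\in K$ be a step function with $Y(\cdot+r)\ge Y+cr$, where $c>0$. There is $\tilde Y\in K$ with $\|\tilde Y-Y\|_\infty\le\sigma$ such that, for every smooth $W\in I+H$ with $0<W'\le L$,*
$$\langle A_hY,W-Y\rangle\le E_h(W)-E_h(\tilde Y)+\frac L2\Big(r+\frac\sigma c\Big)\|A_hY\| .\tag{13}$$

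*Proof.* Let $\tilde Y$ be the generalized inverse of $\tilde u(x)=\sigma^{-1}\int_x^{x+\sigma}u$. Since $u\le\tilde u\le u(\cdot+\sigma)$, we have $Y-\sigma\le\tilde Y\le Y$. The function $\tilde u$ is piecewise linear with derivative $\rho$. Since $\theta_\kappa$ is nonincreasing, we may discard the jumps of $\tilde Y$ and apply Jensen's inequality to get
$$E_{\theta_\kappa}(\tilde Y)\le\int_{\{\rho>0\}}\rho\,\theta_\kappa(1/\rho)\,dx .\tag{14}$$

By (7) with $g=x-W(a)$,
$$
\begin{aligned}
h\langle A_hY,W-Y\rangle&\le\tfrac12\|SY-W\|^2-\tfrac12\|Y-W\|^2
=\int\!\!\int_{u(x)}^{u^+(x)}(W(a)-x)\,da\,dx\\
&\le\int\big(W(u)-x\big)(u^+-u)\,dx+\frac L2\int(u^+-u)^2dx .
\end{aligned}\tag{15}
$$
The function $W(u(x))-x$ is periodic. By (12) and a shift of variable, the first term on the last line equals
$$\frac{\sigma^2}2\int w(x)\Big(1-\frac1\sigma\int_{u(x)}^{u(x+\sigma)}W'(a)\,da\Big)dx .$$
Where $\rho=0$ the integrand is $w\le0$. Where $\rho>0$, Lemma 6 shows that it equals
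$$\frac1\sigma\int_{u(x)}^{u(x+\sigma)}w(x)\Big(\frac1{\rho(x)}-W'(a)\Big)da\le\frac1\sigma\int_{u(x)}^{u(x+\sigma)}\theta_\kappa(W')\,da-\rho\,\theta_\kappa(1/\rho).$$
By (7) applied to $Y$ and $Y-\sigma$, the first term on the right integrates in $x$ to $\int\theta_\kappa(W')$. With (14), the first term in the last line of (15) is therefore at most $h(E_h(W)-E_h(\tilde Y))$.

The hypothesis on $Y$ gives $u(x+cr)\le u(x)+r$, so $u(x+\sigma)-u(x)\le r+\sigma/c$. Since $u(\cdot-\sigma)\le u^+\le u(\cdot+\sigma)$, we obtain
$$\int(u^+-u)^2\le(r+\sigma/c)\,\|SY-Y\|_1\le h\,(r+\sigma/c)\,\|A_hY\| .$$
This proves (13). ∎

## 4. Proof of Theorem 1

Now $\kappa$ denotes the limit of $r/\sigma$, and $E=E_{\epsilon\theta_\kappa}$, so that $\overline{D(E)}=K$. We have $\sigma\to0$. By dominated convergence, $\frac{\sigma^2}{2h}\theta_{r/\sigma}\to\epsilon\theta_\kappa$, so Lemma 4(3) applies to $E_h$ and $E$. We follow the resolvent approach to product formulas of Brezis and Pazy [6].

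**Proposition 8.** *If $g\in\partial E(W)$, there are $W_h\to W$ with $A_hW_h\to g$ in $H$.*

*Proof.* Since $S$ is nonexpansive, $A_h$ is monotone. Its resolvent $J^h_sf=(\mathrm{Id}+sA_h)^{-1}f$ is the fixed point of the strict contraction
$$Y\mapsto\frac{hf+s\,SY}{h+s},$$
and $J_s^h$ is nonexpansive.

*Step 1: $J^h_sf\to J_sf$ for $f\in K$.* By density we may assume that $f$ is smooth with $f'\ge c>0$, and we may replace $J^h_sf$ by $Y_h=J^h_s\Pi f$.

The step functions in $K$ with $Y(\cdot+r)\ge Y+cr$ form a closed convex set containing $\Pi f$. The map $S$ preserves this set, because it preserves order and commutes with constants and with translation by $r$. So $Y_h$ belongs to it, and (13) applies with $A_hY_h=(\Pi f-Y_h)/s$.

Taking $W=I$ in (13) and using $E_h\ge0=E_h(I)$ shows that $Y_h$ is bounded, hence relatively compact. By (13) and Lemma 4(3), every limit point $Y$ satisfies
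$$\langle(f-Y)/s,\,W-Y\rangle\le E(W)-E(Y)$$
for smooth $W$ with $W'>0$. By Lemma 4(2) this holds for all $W\in D(E)$. Hence $Y=J_sf$.

*Step 2: $J^h_1f\to J_1f$ for every $f\in I+H$.* The family $Y_h=J_1^hf$ is bounded, by nonexpansiveness and Step 1. Moreover $SY_h=Y_h-h(f-Y_h)$ lies in $K$. So $Y_h$ is relatively compact, and each limit point $Y$ lies in $K$.

For $U\in D(\partial E)$, apply the monotonicity of $A_h$ to $Y_h$ and $J^h_sU$, and pass to the limit using Step 1:
$$\big\langle f-Y-(U-J_sU)/s,\;Y-J_sU\big\rangle\ge0 .$$
Letting $s\to0$ and using (M3) gives $f-Y\in\partial E(Y)$, that is, $Y=J_1f$.

Finally, take $W_h=J_1^h(W+g)$. ∎

**Convergence.** Take $W,g,W_h$ as in Proposition 8 and put $g_h=A_hW_h$. Since $SW_h=W_h-hg_h$,
$$\|X^{n+1}-W_h+hg_h\|\le\|X^n-W_h+hV^n\| .\tag{16}$$
With (3) and Gronwall's lemma, this bounds $X^n$ and $V^n$ for $t_n\le T$. So the $X^n$ stay in a compact subset of $K$. For $m\le n$, (16) also gives
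$$\|X^n-X^m\|\le2\|X^m-W_h\|+(t_n-t_m)(C+\|g_h\|).$$
Cover the compact set by finitely many balls of radius $\eta$ centered in $D(\partial E)$. For small $h$ we obtain
$$\|X^n-X^m\|\le4\eta+C_\eta(t_n-t_m).$$

By the Arzelà–Ascoli argument, a subsequence of $X_h$ converges uniformly to a continuous curve $X$. The Euler scheme (3) then converges uniformly to the solution of the $Z$-equation in (4). Squaring (16) gives
$$\tfrac12\|X^{n+1}-W_h\|^2-\tfrac12\|X^n-W_h\|^2\le h\langle V^n,X^n-W_h\rangle-h\langle g_h,X^{n+1}-W_h\rangle+Ch^2 .$$
Summing and passing to the limit yields (9). The limit is therefore the flow (4), and by uniqueness the whole family converges.

**The limits differ.** Let $\epsilon>0$ and $\kappa\in(0,\infty]$. There are smooth $X_0$ and $w$ such that
$$X_0'>0,\qquad -w\in\partial\theta_\kappa(X_0'),\qquad w-1/X_0'\ \text{is not constant}.$$
Indeed, if $\theta_\kappa$ is affine near 1, take $w$ constant and $X_0'$ nonconstant and close to 1. Otherwise $\theta_\kappa$ has a corner at 1, and we take $X_0=I$ and $w$ nonconstant.

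Put $V_0=\epsilon w'$, which belongs to $\partial E(X_0)$ by Lemma 4(4). Comparison with the constant curve $X_0$ in (M1) gives
$$\|X(t)-X_0\|\le\int_0^t\|V-V_0\|=o(t).$$
Suppose that $(X,V)$ were also the $(\epsilon\theta_0,\lambda)$-flow. Take $s=0$ in (10) for that flow, divide by $t$, and let $t\to0$. Lower semicontinuity gives $V_0\in\partial E_{\epsilon\theta_0}(X_0)$. Smooth variations then give $V_0=\epsilon(1/X_0')'$, a contradiction.

If $r/\sqrt h\not\to0$, some subsequence has $\kappa>0$. This proves the last assertion of the theorem. ∎

## 5. Proof of Theorem 2

### (a) Rough data

The mean of $X^n-I$ changes by $h\int V^n$ at each step, and its oscillation is at most 1. With (3) and Gronwall's lemma, this gives
$$\|X^n-I\|_\infty+\|V^n\|_\infty\le C .$$
By Theorem 1, the flow obeys the same bound.

If $g$ is bounded and periodic with mean zero, $f\in C^1(\mathbb T)$ and $Y\in K$, then
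$$\Big|\int f(Y(a))\,g(a/r)\,da\Big|\le r\|g\|_\infty\|f'\|_\infty .\tag{17}$$
To see this, subtract a value of $f(Y)$ on each period of $g(\cdot/r)$. The oscillations of $Y$ over these periods sum to at most 1.

Let $\Psi$ be smooth with $\psi=\Psi'$ periodic, and put $M_k=\|\psi^{(k)}\|_\infty$. By (6),
$$\int\Psi(X^{j+1})=\int\Psi\big(X^j+hV^j+\sigma N(\cdot/r)\big).$$
Expand to third order, with a fourth-order remainder, and apply (17) to $g=N$, $N^2-1$ and $N^3$. This refines the consistency computation of [3] to
$$
\begin{aligned}
\int\big[\Psi(X^{j+1})-\Psi(X^j)\big]={}&h\int\big[\psi(X^j)V^j+\epsilon\psi'(X^j)\big]\\
&+O\big((r+h)(h^{1/2}M_1+hM_2)+(rh^{3/2}+h^2)M_3\big).
\end{aligned}\tag{18}
$$
Take binary noise and $r\le h\to0$. Theorem 1 then shows that the flow satisfies
$$\frac d{dt}\int\Psi(X)=\int\big[\Psi'(X)V+\epsilon\Psi''(X)\big].\tag{19}$$

Return to arbitrary $r$ and $N$. Put $\delta=\sqrt h+r/\sqrt h$ and
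$$e(t)=\|X_h(t)-X(t)\|_1+\|V_h(t)-V(t)\|_1 .$$
Fix $t_*\le T$, with $t_n\le t_*<t_{n+1}$. By (6), there is a 1-Lipschitz $\Psi_*$ with periodic derivative such that
$$\|X^n-X(t_*)\|_1=\int\big[\Psi_*(X^n)-\Psi_*(X(t_*))\big].$$
Let $\Psi(t)=G_{2\epsilon(t_{n+1}-t)}*\Psi_*$ and $\psi=\Psi_x$. Then
$$\Psi_t+\epsilon\Psi_{xx}=0,\qquad|\psi|\le1,\qquad M_k(t)\le C(t_{n+1}-t)^{-k/2}.$$
Also, $|\Psi(t)-\Psi_*|\le\sigma$ for $t\ge t_n$.

For $j<n$ put $m=n-j$, and apply (18) to $\Psi(t_{j+1})$. On $[t_j,t_{j+1}]$ we have $M_k\le C(mh)^{-k/2}$, and
$$\Psi(t_{j+1})-\Psi(t_j)=-\epsilon h\,\psi_x(t_{j+1})+O(h^2M_3),\qquad\psi(t)-\psi(t_{j+1})=O(hM_2).$$
Therefore
$$\int\big[\Psi(t_{j+1},X^{j+1})-\Psi(t_j,X^j)\big]=\int_{t_j}^{t_{j+1}}\!\!\int\psi(t,X_h)V_h+O\Big(\frac{r+h}{m^{1/2}}+\frac{\sqrt h}{m^{3/2}}\Big).$$
Summed over $1\le m\le T/h$, the errors are $O(\delta)$.

By (19), $\frac d{dt}\int\Psi(t,X)=\int\psi(t,X)V$. We subtract this identity, noting that the interval $[t_n,t_*]$ contributes $O(h)$. The bounds on $\psi$, $M_1$ and $V$ give
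$$\|X_h(t_*)-X(t_*)\|_1\le C\delta+C\int_0^{t_*}\frac{e(t)}{\sqrt{t_*-t}}\,dt .$$
By (3) and (4), the $L^1$ error in $Z$ is at most $Ch+C\int_0^{t_*}e$. So $e(t_*)$ satisfies the same inequality. Substituting that inequality into itself gives $e(t_*)\le C\delta+C\int_0^{t_*}e$, and Gronwall's lemma proves (a).

### (b) Smooth solutions

Let $u(t,\cdot)=X(t,\cdot)^{-1}$ and $\beta(t,x)=V(t,u(t,x))$. Then $u_t+\beta u_x=\epsilon u_{xx}$. For small $h$, the map $\varphi_n(x)=x+h\beta(t_n,x)$ is an increasing diffeomorphism, and Taylor's formula gives
$$u(t_{n+1},x)=\tfrac12\sum_\pm u\big(t_n,\varphi_n^{-1}(x\pm\sigma)\big)+O(h^2).\tag{20}$$

Define an auxiliary scheme by $Y^0=X_0$ and $Y^{n+1}=S(\varphi_n\circ Y^n)$. Put
$$d^n=u_{Y^n}-u(t_n),\qquad d=d^n\circ\varphi_n^{-1},\qquad g=\omega\big(u_{Y^n}\circ\varphi_n^{-1}\big).$$
These functions are periodic, with $\|d\|^2\le(1+Ch)\|d^n\|^2$ and $|g|\le r/2$. Since $\varphi_n\circ Y^n\in K$ has counting function $u_{Y^n}\circ\varphi_n^{-1}$, formulas (11) and (20) give
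$$d^{n+1}=\tfrac12(d+g)(\cdot+\sigma)+\tfrac12(d-g)(\cdot-\sigma)+O(h^2).$$
By convexity and the parallelogram law, the first two terms together have squared norm at most
$$\tfrac12\|d+g\|^2+\tfrac12\|d-g\|^2=\|d\|^2+\|g\|^2 .$$
So the rounding errors add in squares:
$$\|d^{n+1}\|^2\le(1+Ch)\|d^n\|^2+Cr^2+Ch^3 .$$
Hence $\|d^n\|\le C(h+r/\sqrt h)$. By (7),
$$\tfrac12\|Y^n-X(t_n)\|^2=\int\!\!\int_{u(t_n,x)}^{u_{Y^n}(x)}\big(X(t_n,a)-x\big)\,da\,dx\le\tfrac12\|X_a\|_\infty\|d^n\|^2 .$$

Now put $e_n=\|X^n-Y^n\|+\|Z^n-Z(t_n)\|$. Nonexpansiveness gives
$$\|X^{n+1}-Y^{n+1}\|\le\|X^n-Y^n\|+h\|V^n-\beta(t_n,Y^n)\| .$$
Using $V(t_n)=\beta(t_n,X(t_n))$ and (3), we get
$$e_{n+1}\le(1+Ch)e_n+Ch\|Y^n-X(t_n)\|+Ch^2 .$$
Gronwall's lemma proves (b) at the times $t_n$. Between these times the solution changes by $O(h)$.

### (c) Lower bounds

Take $X_0(a)=\lfloor a\rfloor$, $V_0=0$ and $\Psi_*=\operatorname{dist}(\cdot,\mathbb Z)$. Then $\int\Psi_*(X^1)=\sigma$. Testing (19) with the backward heat flow of $\Psi_*$ gives
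$$\int\Psi_*(X(h))=(G_{\sigma^2}*\Psi_*)(0)+O(h)\le\sqrt{2/\pi}\,\sigma+Ch .$$
Hence $\mathcal E_1\ge c\sqrt h$.

For the second example put $m=\lfloor1/\kappa\rfloor$. We have $|1/X_0'-1|\le\kappa/7$, so
$$m\kappa\le1/X_0'\le(m+1)\kappa .$$
Since $r/\kappa=\sigma$, the points $y_j=X_0(jr)$ satisfy $y_j\le y_{j-m}+\sigma\le y_{j+1}$. Define
$$X^*=y_j\ \text{ on }C_j^+=\big((j-\tfrac12)r,\,jr\big),\qquad X^*=y_{j-m}+\sigma\ \text{ on }C_j^-=\big(jr,\,(j+\tfrac12)r\big).$$
Then $X^*\in K$ and $\|X^*-X_0\|_\infty\le2r$. The kick exchanges the values of $X^*$ on $C_j^+$ and $C_{j+m}^-$, so it leaves the counting function unchanged. Thus $SX^*=X^*$, and $(X^*,0)$ is a stationary state of (2). By (8), the scheme started at $(X_0,0)$ stays within $Cr=C\sigma\kappa$ of its data.

The exact solution moves further. Let
$$D=\sup_{t\le T}\big(\|X(t)-X_0\|_1+\|V(t)\|_1\big),\qquad z(t)=\int\cos(2\pi X(t,a))\,da .$$
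Then $|z(t)-z(0)|\le2\pi D$, and (19) gives $|z'+4\pi^2\epsilon z|\le2\pi D$. Integrating over $[0,T]$ yields $|z(0)|\le CD$. Taylor's formula gives $|z(0)+\kappa/16|\le\kappa^2/256$, so $D\ge c\kappa$. For small $h$ we conclude that
$$\mathcal E_1\ge c\kappa-C\sigma\kappa\ge c'r/\sqrt h .\qquad∎$$

## 6. Proof of Theorem 3

For fixed $\lambda$, every schedule and every flow satisfies (8) with $q=2$ and the same constant. It therefore suffices to prove convergence on a countable dense set of data, and iterated limits can be replaced by a diagonal sequence. The convergence is then uniform on compact sets of data, and it persists for convergent sequences of data.

**Step 1: sums of staircases, with $R=1$.** Let $\theta=\sum_{i=1}^qm_i\theta_{\kappa_i}$ with $m_i,\kappa_i\in(0,\infty)$. We use a Trotter-type splitting. Divide time into intervals of length $1/\ell$, labeled cyclically by $i=1,\dots,q$. When $t_n$ lies in an interval labeled $i$, use
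$$\sigma_n=r/\kappa_i,\qquad h_n=\sigma_n^2/(2qm_i).$$
Let $r\to0$ and apply Theorem 1 on successive intervals. The output converges to the concatenation $(X_\ell,V_\ell)$ of the $(qm_i\theta_{\kappa_i},\lambda)$-flows.

This curve satisfies (10), with the energy $qm_iE_{\theta_{\kappa_i}}\ge0$ on intervals labeled $i$. Taking $W=I$ and using Gronwall's lemma bounds $(X_\ell,V_\ell)$ uniformly in $\ell$. For smooth $W$ with $W'>0$, we then have
$$\|X_\ell(t)-W\|^2\le\|X_\ell(s)-W\|^2+C_W(t-s).$$
The covering argument of §4 gives a uniformly convergent subsequence, whose limit $(X,V)$ satisfies the $Z$-equation.

To pass to the limit in (10), bound the energy of $X_\ell$ from below by that of $G_\eta*X_\ell$. Each map $Y\mapsto E_{\theta_{\kappa_i}}(G_\eta*Y)$ is continuous on $K$. The indicator of the intervals labeled $i$ converges weakly to $1/q$. Letting $\ell\to\infty$ and then $\eta\to0$ gives (10) for $E_\theta$. So $(X_\ell,V_\ell)$ converges to the $(\theta,\lambda)$-flow.

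**Step 2: proof of (b).** With $\zeta$ the Riemann zeta function,
$$\int_0^\infty P_\kappa(\rho)\,\kappa^{\gamma-2}d\kappa=\sum_{j\ge1}\int_0^{\rho/j}\kappa^{\gamma-1}d\kappa=\frac{\zeta(\gamma)}\gamma\rho^\gamma .$$
Thus the law in (b), namely $\theta(\tau)=\epsilon\int_\tau^1s^{-\gamma}ds$ for $\tau>0$ and $+\infty$ otherwise, satisfies
$$\theta(\tau)=\frac{\epsilon\gamma}{\zeta(\gamma)}\int_0^\infty\theta_\kappa(\tau)\,\kappa^{\gamma-2}d\kappa .$$
For $\tau>0$, the function $\kappa\mapsto\theta_\kappa(\tau)$ is continuous and bounded, and it vanishes for large $\kappa$. Truncated Riemann sums therefore approximate $\theta$ by laws from Step 1. Lemma 5 gives (b).

**Step 3: proof of (a).** The substitution
$$\bar X=I+\frac{X-I}R,\qquad\bar V=\frac VR,\qquad\bar\sigma=\frac\sigma R,\qquad\bar F(y)=\frac{F(Ry)}R$$
turns the scheme with dilation $R$ into the scheme with dilation 1. Under this substitution, the flow of a law $\bar\theta$ corresponds to the flow of $R^2\bar\theta(1+(\tau-1)/R)$. By Step 1, schedules with dilation $R$ approximate the flow of every law
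$$\sum_{i=1}^qR^2m_i\,\theta_{\kappa_i}\Big(1+\frac{\tau-1}R\Big).\tag{21}$$

Adding an affine function to a law changes its energy by a constant and leaves its flow unchanged. Every law is an increasing limit of finite maxima of affine functions. By Lemma 5, it therefore suffices to approximate laws of the form $\sum_{i=1}^qc_i(\tau_i-\tau)_+$, with $c_i>0$, by laws (21), up to additive constants.

For large $R$ choose
$$\kappa_i=\frac R{R-1+\tau_i},\qquad m_i=\frac{c_i(R-1+\tau_i)}{R^2}.$$
By (5), the $i$-th term of (21) is, up to a constant,
$$c_i\sum_{j\ge1}\Big(\frac{R-1+\tau_i}j-(R-1+\tau)\Big)_+ .$$
The term $j=1$ is $c_i(\tau_i-\tau)_+$. For fixed $\tau$, all other terms vanish once $R$ is large. This proves (a).

In this construction every sufficiently large $R$ works, and afterwards every sufficiently small $r$ works. So two laws can be approximated with the same $R$ and $r$.

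**Step 4: proof of (c).** Let $\mathcal S_k$ be the set of smooth solutions of (1) with
$$1/k\le X_a\le k,\qquad\|X-I\|_{C^4([0,T]\times\mathbb T)}\le k .$$
It suffices to find one schedule with error at most $1/k$ on all of $\mathcal S_k$.

Put $f(\tau)=-p(1/\tau)$. Modify $\phi$ and $f$ outside $[1/k,k]$ so that they are smooth on $\mathbb R$, affine near $\pm\infty$, and $\inf\phi'>0$. Choose $\lambda>0$ so large that
$$\phi_\pm=\phi\pm f/\lambda\qquad\text{satisfy}\qquad0<c\le\phi_\pm'\le C .$$
Let $\theta_\pm$ be primitives of $\phi_\pm$. Their energies have domain $I+H^1(\mathbb T)$. For $s=\pm1$, the $(\theta_s,s\lambda)$-flow solves
$$X_t=V+\partial_a\phi_s(X_a),\qquad V_t=s\lambda\,\partial_a\phi_s(X_a)+F(X-I).\tag{22}$$
The average of these two systems is (1).

Let $s=s(t)$ alternate between $\pm1$ on intervals of length $1/\ell$. Put $\chi(t)=\int_0^ts$, so that $|\chi|\le1/\ell$. For $(X,V)\in\mathcal S_k$, let $(X_\ell,V_\ell)$ solve the alternating system (22) with the same data. Define
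$$X^*=X+\frac\chi\lambda\,\partial_af(X_a),\qquad V^*=V+\lambda\chi\,\partial_a\phi(X_a).$$
We have $s\lambda\phi_s=s\lambda\phi+f$, and $X^*-X=O(1/\ell)$ in $C^2(\mathbb T)$. Direct substitution therefore shows that $(X^*,V^*)$ solves (22) up to errors $O(1/\ell)$, uniformly on $\mathcal S_k$.

Put $y=X_\ell-X^*$, $z=V_\ell-V^*$ and $D=\phi_s(\partial_aX_\ell)-\phi_s(X^*_a)$. Then $y(0)=z(0)=0$, and
$$y_t=z+D_a+O(1/\ell),\qquad z_t=s\lambda D_a+O(|y|+1/\ell).$$
Since $Dy_a\ge cy_a^2$ and $|D|\le C|y_a|$,
$$
\begin{aligned}
\frac12\frac d{dt}\big(\|y\|^2+\|z\|_{H^{-1}}^2\big)
&\le-c\|y_a\|^2+C\|z\|_{H^{-1}}\big(\|y\|+\|y_a\|\big)+\frac C\ell\big(\|y\|+\|z\|_{H^{-1}}\big)\\
&\le C\big(\|y\|^2+\|z\|^2_{H^{-1}}+\ell^{-2}\big).
\end{aligned}
$$
Hence $\|X_\ell-X\|+\|V_\ell-V\|_{H^{-1}}\le C_k/\ell$ on $[0,T]$. Fix $\ell$ so that this is at most $1/(2k)$.

On each of the finitely many intervals where $s$ is constant, approximate the $(\theta_s,s\lambda)$-flow by part (a), using common values of $R$ and $r$. Part (a) applies to all data in $(I+H)\times H$, so the concatenated outputs converge to $(X_\ell,V_\ell)$.

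For fixed $\ell$, these outputs are uniformly Lipschitz in the data. The data of $\mathcal S_k$ are relatively compact in $L^2\times L^2$. So the convergence is uniform on $\mathcal S_k$, and one concatenated schedule has total error at most $1/k$. ∎
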